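# Thresholds for solitary vortex couples in viscoelastic Couette flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solitary vortex couples ("diwhirls") in Couette flow of elastic liquids survive far below the onset of linear instability. We prove a limit on how far, using the full inertialess equations with no slip on cylinders of radii $R_1$ and $R_2=R_1+d$, where $d\le R_1/4$. In a Maxwell liquid, axisymmetric disturbances of *any amplitude* die out if the Deborah number satisfies $De^2(R_2^2-R_1^2)/R_1^2\le1/5$. This bound grows as $(R_1/d)^{1/2}$, like the linear threshold, whereas earlier proofs for arbitrary amplitudes were confined to weak elasticity. The same law holds for any finite spectrum of relaxation times. It also holds with a Newtonian solvent, provided that the angular velocity of the fluid stays within a fixed multiple of that of the cylinder. Finally, we prove that at every $De$ a stationary vortex in an Oldroyd-B liquid must exceed a finite amplitude.

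&nbsp;

Localized structures in dissipative systems often coexist with a uniform state that is linearly stable. Linear theory then says nothing about where they can exist. An example is the diwhirl, a stationary axisymmetric couple of vortices discovered by Groisman and Steinberg in a polymer solution between two cylinders(1). Diwhirls persisted at less than half the rotation velocity needed to destabilize the Couette flow. They decayed abruptly, from a finite amplitude and at a fixed Deborah number. We show here that a minimal Deborah number and a minimal amplitude both follow from the equations of motion, and we find how the first depends on curvature.

The vortices are driven by the hoop stress of stretched polymers. Larson, Shaqfeh and Muller computed that this stress causes an oscillatory axisymmetric instability above $De\propto\epsilon^{-1/2}$, where $\epsilon=d/R_1$ is small(2). Pakdel and McKinley extended this scaling heuristically to other curved flows(3). Diwhirls were explained by an estimate of the work done along a particle path(4), computed for finitely extensible dumbbells(5), and found in time-dependent simulations(6). Ref.5 also notes that linear stability calculations give no stationary bifurcation from the Couette flow. None of these studies excludes other vortex states at much lower $De$.

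Such an exclusion requires control of large disturbances, for which the ordinary energy method fails(7). It has been achieved for a Giesekus liquid between cylinders at small Reynolds and Deborah numbers(8), and for plane Couette flow of an Oldroyd-B liquid in part of the range $De<1$(9). Bounds on dissipation are also restricted to weak elasticity(10), and the strongly elastic regime was recently singled out as an open problem(11). These works allow inertia and general disturbances. We neglect inertia and keep the axial symmetry of diwhirls, and can then reach arbitrarily large $De$.

Let the inner cylinder rotate at angular velocity $\Omega$, with the outer one at rest. We measure length in units of $R_1$, time in units of the relaxation time $\tau$, and stress in units of $\eta_p/\tau$, where $\eta_p$ is the polymer viscosity. The elastic dumbbell (Oldroyd-B) model gives the stress(12)

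$$\sigma=-pI+\mu(\nabla v+\nabla v^T)+\int_0^\infty e^{-s}FF^T\,ds,\qquad {\rm div}\,\sigma=0,\quad {\rm div}\,v=0. \tag{1}$$

Here $F$ is the deformation gradient from time $t-s$ to time $t$, and $\mu=\eta_s/\eta_p$ is the relative solvent viscosity. The case $\mu=0$ is the upper-convected Maxwell liquid. The velocity consists of a meridional part $u=(u_r,u_z)$ and a rotation with angular velocity $\omega$. In the Couette flow $u=0$ and $\omega=\omega_0(r)$, with $d\omega_0/dr=-\gamma/r^3$. We put

$$\Delta=\epsilon(2+\epsilon),\qquad De=\gamma=2\Omega(1+\epsilon)^2/\Delta ,$$

and assume $\epsilon\le1/4$. In a narrow gap, $De$ reduces to the combination $\Omega\tau R_1/d$ of Ref.1.

We consider smooth axisymmetric flows with no slip at the walls, of two kinds. Those of the first kind are periodic in $z$, pressure included, with any period. They obey Eq.1 for $t\ge0$, and may have been stirred in any axisymmetric way before. Those of the second kind are stationary and localized, approaching the Couette flow exponentially in $|z|$ together with their derivatives. In both cases the velocity gradient and the elastic stress are assumed bounded up to any given time.

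We say that a disturbance *dies out* if the squared deviation of the displacement gradients from their Couette values, defined in Eq.3 below, has a finite integral over $0<t<\infty$. A stationary or time-periodic flow with this property is the Couette flow itself, and a chaotic one has zero mean deviation from it. The results are as follows.

**(A)** *For $\mu=0$, every disturbance dies out if $\Delta\,De^2\le1/5$.*

**(B)** *For $\mu=0$ and any finite set of Maxwell modes with relaxation times between $\tau/q$ and $\tau$, every disturbance dies out if $q^{1/2}\Delta\,De^2\le c_0$. Here $c_0>0$ is an absolute constant.*

**(C)** *For $\mu>0$, every disturbance with $|\omega-\omega_0|\le K\Omega$ at $t\ge0$ dies out if $6(1+K+\mu^{-1/2})\Delta\,De^2\le1$.*

**(D)** *For $\mu>0$ and any $De$, every stationary flow other than the Couette flow has a meridional velocity gradient whose maximum is at least $\min\{1/4,\ c/(\epsilon De^2)\}$. Here $c>0$ depends only on $\mu$.*

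In (C) one can take $K=1$ whenever $0\le\omega\le\Omega$. No limit is placed there on the size of the meridional velocity or of the stress.

As suggested by the argument of Ref.1, we follow fluid particles. A particle now at $(r,z)$ was at $(R,Z)$ a time $s$ ago, and has since turned through an angle $\Theta$. Define

$$\xi=r-R,\quad \zeta=z-Z,\quad \theta=\Theta-s\,\omega_0(R),\quad \rho=r^2-R^2,$$

$$\nu=\omega-\omega_0(r),\qquad N=\omega_0(r)-\omega_0(R),\qquad g=-\gamma R^{-3}e ,$$

where $e$ is the radial unit vector. From now on $\nabla$ is the gradient in $(R,Z)$, and $\nabla_0$ is the gradient in $(r,z)$. A dot is the time derivative for a fixed particle at fixed $t-s$, so it commutes with $\nabla$. The displacements $\xi,\zeta,\theta$ vanish on the walls and at $s=0$, and

$$\nabla\Theta=sg+\nabla\theta,\qquad \dot\theta=\nu+N .$$

Let $\langle\psi\rangle$ be the volume integral over one period, or over the whole column for a localized flow. By incompressibility it can be taken over either past or present positions. Put $[\psi]=\int_0^\infty e^{-s}\langle\psi\rangle ds$ and $\|\psi\|^2=[|\psi|^2]$. Then

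$$\frac{d}{dt}[\psi]=[\dot\psi]-[\psi]+\langle\psi\rangle_{s=0}. \tag{2}$$

The deviation from the Couette flow is measured by

$${\cal E}+\|\nabla\theta\|^2,\qquad {\cal E}=[E],\qquad E=|\nabla\xi|^2+|\nabla\zeta|^2+\xi^2/R^2 . \tag{3}$$

We first derive the energy balance. For an axisymmetric deformation,

$${\rm tr}\,FF^T=3+2(\partial_R\xi+\xi/R+\partial_Z\zeta)+E+r^2|\nabla\Theta|^2 .$$

The second term is a divergence and integrates to zero. The virtual work of the elastic stress is half the variation of $[{\rm tr}\,FF^T]$ under a displacement of the present positions. Taking $u$ as this displacement and using Eq.2, we obtain

$$\frac{d{\cal E}}{dt}+{\cal E}+2\mu\langle|\nabla_0u|^2+u_r^2/r^2\rangle=2W,\qquad W=-[ru_r|\nabla\Theta|^2]. \tag{4}$$

Here $W$ is the power supplied by the hoop stress. Only the inflow contributes positively to it.

Next, call a function $\phi(r,z)$ of the present position *admissible* if it has finite $H^1$ norm and vanishes on the walls. A virtual rotation through the angle $\phi$ gives

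$$[r^2\nabla\Theta\cdot\nabla\phi]=[P\cdot\nabla\phi]=-\mu\langle r^2\nabla_0\nu\cdot\nabla_0\phi\rangle,\qquad P=r^2\nabla\theta+s\rho g . \tag{5}$$

The Couette terms have dropped out because $r^3d\omega_0/dr$ is constant. Now let $h=r^2|\nabla\theta|^2+2s\rho\, g\cdot\nabla\theta+s^2\rho g^2$. Direct differentiation gives

$$\dot h=2ru_r|\nabla\Theta|^2+2P\cdot\nabla(\nu+N)+2\rho\, g\cdot\nabla\theta+2s\rho g^2 .$$

We add the balance of $[h]$ to Eq.4, so that $W$ cancels, and use Eq.5 with $\phi=\nu$. Dropping the meridional viscous dissipation, we find

$$\begin{aligned}\frac{d}{dt}[E+h]+{\cal E}+2\mu\langle r^2|\nabla_0\nu|^2\rangle\le{}&-[r^2|\nabla\theta|^2]+2[P\cdot\nabla N]\\&+2[(1-s)\rho\, g\cdot\nabla\theta]+[(2s-s^2)\rho g^2].\end{aligned} \tag{6}$$

The right side can be as large as $\gamma^2{\cal E}$, so Eq.6 alone is useful only for $De\lesssim1$. Most of this production, however, feeds azimuthal stretching that would not act back on the vortices in a plane gap. We therefore subtract the azimuthal energy with $r^2$ replaced by a constant, which leaves a production of order $\Delta\gamma^2{\cal E}$. Unequal weighting of azimuthal and meridional energies goes back to Joseph and Hung for Newtonian flow(13), and the one-way coupling in a plane gap is known from linear theory(14).

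Several estimates are needed. Write $X^2=\gamma^2{\cal E}$. For $\psi$ vanishing on the walls, the substitution $y=R^{1/2}\psi$ gives

$$\int(\partial_R\psi)^2R\,dR=\int\Big((\partial_Ry)^2-\frac{y^2}{4R^2}\Big)dR .$$

By the Poincaré inequality, therefore,

$$\|\xi\|\le\frac{\epsilon}{\pi}{\cal E}^{1/2},\qquad \|\nu\|\le\frac{\Delta}{2\pi}V,\qquad V=\|\nabla_0\nu\| . \tag{7}$$

Since $1\le r,R\le1+\epsilon$, we have $|\nabla N|\le\gamma(|\nabla\xi|+3|\xi|)$ and $|\rho g|\le\gamma(2+\epsilon)|\xi|$. Incompressibility gives $\langle r^{-4}-R^{-4}\rangle=0$. Adding half of this to $\langle\rho/R^6\rangle$ shows that, for each $s$,

$$0\le\langle\rho g^2\rangle=\gamma^2\Big\langle\frac{\rho^2(2r^2+R^2)}{2R^6r^4}\Big\rangle\le6\gamma^2\langle\xi^2\rangle .$$

With $n=1+3\epsilon/\pi<1.239$ and $2s-s^2\le1$, it follows that

$$\|\nabla N\|\le nX,\qquad\|\rho g\|\le\frac{\Delta X}{\pi},\qquad[(2s-s^2)\rho g^2]\le\frac{6\epsilon^2X^2}{\pi^2}\le0.068\,\Delta X^2. \tag{8}$$

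The unbounded factor $1-s$ in Eq.6 is controlled after integration over $0<t<t_1$. Let $D(s)=\int_0^{t_1}\langle\xi^2\rangle dt$. A displacement over the time $2s$ is the sum of two displacements over the time $s$, so

$$D(2s)\le4D(s)+2\int_{-s}^0\langle\xi^2\rangle dt .$$

Hence, with a constant independent of $t_1$,

$$\int_0^\infty e^{-s}(1-s)^2D\,ds\le8\max_{s\ge0}\big(e^{-s}(1-2s)^2\big)\int_0^\infty e^{-s}D\,ds+{\rm const}.$$

The prefactor equals $128e^{-5/2}<(1.032\pi)^2$. Thus

$$\|(1-s)\rho g\|\le1.032\,\Delta X+{\rm const}, \tag{9}$$

where the squared norm and $X^2$ now include the time integration. The same convention applies whenever we integrate a balance below, and Eqs.7 and 8 remain valid under it. The constant in Eq.9 adds only terms at most linear in the norms. These do not affect boundedness as $t_1\to\infty$, and we omit them.

We can now prove (A). Let $\Pi$ be the orthogonal projection, in the norm $\|\cdot\|$ at a given time, onto the gradients $\nabla\phi$ of admissible functions. Note that $\|\nabla\phi\|^2=\langle\nabla_0\phi\cdot A\nabla_0\phi\rangle$, where $A$ is the meridional block of the elastic stress. This matrix is bounded and uniformly positive, so $\Pi\nabla\theta=\nabla\alpha$, where $\alpha$ solves a regular elliptic Dirichlet problem. The energy to be subtracted is

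$$H=\|\nabla(\theta-\alpha)\|^2\le\|\nabla\theta\|^2 .$$

It is the part of $\|\nabla\theta\|^2$ that no instantaneous rotation of fluid rings can release. The function $\nu-\dot\alpha$ is admissible, so its gradient is orthogonal to $\nabla(\theta-\alpha)$. Eq.2, whose last term is nonnegative here, gives

$$\frac{dH}{dt}\ge2[\nabla\theta\cdot J]-\|\nabla\theta\|^2,\qquad J=(1-\Pi)\nabla N,\qquad\|J\|\le nX. \tag{10}$$

The unknown velocity $\nu$ has disappeared. Moreover, for $\mu=0$ Eq.5 states that $\Pi P=0$, so $[P\cdot\nabla N]=[P\cdot J]$.

Take a constant $0\le a<1$, and put $L=[E+h]-aH$ and $w=r^2-a$. Eqs.6 and 10 give $dL/dt+{\cal E}\le[Q]$, where

$$Q=-w|\nabla\theta|^2+2\nabla\theta\cdot(wJ+B)+2s\rho\, g\cdot J+(2s-s^2)\rho g^2,\qquad B=(1-s)\rho g+Y .$$

Here $Y=0$; a nonzero $Y$ will appear with the solvent. Completing the square,

$$Q=-w\Big|\nabla\theta-J-\frac Bw\Big|^2+w|J|^2+2J\cdot(\rho g+Y)+\frac{|B|^2}{w}+(2s-s^2)\rho g^2 . \tag{11}$$

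Choose $a=1-\Delta$, so that $\Delta\le w\le2\Delta$, and integrate in time. By Eqs.8 and 9, the last four terms contribute at most

$$\Big(2n^2+\frac{2n}{\pi}+1.032^2+0.068\Big)\Delta X^2\le4.993\,\Delta\gamma^2\int_0^{t_1}{\cal E}\,dt . \tag{12}$$

The functional $L$ is bounded below. In a periodic column $L\ge-[s^2\rho^2g^2/w]$, and $|\rho|\le\Delta$. In a stationary flow $L$ is constant. Therefore, if $\Delta\gamma^2\le1/5$, the time integrals of ${\cal E}$ and of the square in Eq.11 stay bounded as $t_1\to\infty$. So do those of $\|J\|^2$ and $\|B\|^2$, and hence that of $\|\nabla\theta\|^2$. This proves (A).

For (B), replace $e^{-s}$ in Eq.1 and in $[\cdot]$ by $m(s)=\sum m_ke^{-s/\tau_k}$, with $m_k>0$ and $1/q\le\tau_k\le1$. Let $\{\cdot\}$ be the same bracket with weight $-dm/ds$. Then $[\psi]\le\{\psi\}\le q[\psi]$ for $\psi\ge0$. In Eq.2, the term $-[\psi]$ becomes $-\{\psi\}$ and the last term is multiplied by $m(0)$. The same steps give

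$$\begin{aligned}\frac{dL}{dt}+\{E\}\le{}&-\{w|\nabla\theta|^2\}+a\{|\nabla\alpha|^2-2\nabla\theta\cdot\nabla\alpha\}\\&+2[(w\nabla\theta+s\rho g)\cdot J]+2[\rho\, g\cdot\nabla\theta]-2\{s\rho\, g\cdot\nabla\theta\}+2[s\rho g^2].\end{aligned} \tag{13}$$

Integrate in time, and now put $X^2=\gamma^2\{E\}$, $y^2=\{|\nabla\theta|^2\}$ and $\delta=q^{1/2}\Delta$. Let $C$ denote absolute constants. The argument for Eq.9 applies to each mode, with $s/\tau_k\ge s$ in place of $s$, and gives $\{s^2\xi^2\}\le C\{\xi^2\}$. From $\Pi P=0$ we have

$$\nabla\alpha=-\Pi\big((r^2-1)\nabla\theta+s\rho g\big),\qquad\text{so}\qquad\{|\nabla\alpha|^2\}^{1/2}\le\delta(y+CX).$$

If $\delta\le1/5$, take $a=1-5\delta$, so that $5\delta\le w\le6\delta$. The first term on the right of Eq.13 is at most $-5\delta y^2$. The second is at most $3\delta y^2+C\delta(Xy+X^2)$, and the rest are at most $C\delta(Xy+X^2)$. Their sum is at most $-\delta y^2+C\delta X^2$. If $\delta>1/5$, take $a=0$. The sum is then at most $-y^2+C(Xy+X^2)\le-y^2/2+C\delta X^2$. In both cases $X$ and $y$ stay bounded when $C\delta\gamma^2<1$, which proves (B).

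We turn to (C), returning to a single mode. With a Newtonian solvent $\Pi P\ne0$, so we use $L=[E+h]-a\|\nabla\theta\|^2$ instead. Its derivative contains $[\nabla\theta\cdot\nabla\nu]$, which we find from Eq.5 with $\phi=\nu/r^2$. Integration by parts gives

$$\langle r^2\nabla_0\nu\cdot\nabla_0(\nu/r^2)\rangle=V^2,\qquad[s\,g\cdot\nabla\nu]=2[s\nu\, g\cdot e/R].$$

Consequently,

$$[\nabla\theta\cdot\nabla\nu]=-\mu V^2+2[\nu\nabla\theta\cdot\nabla r/r]+2[s\nu\, g\cdot\nabla\ln(r/R)] .$$

Together with Eqs.2 and 6, this yields

$$\frac{dL}{dt}+{\cal E}\le[Q]-2\mu\langle w|\nabla_0\nu|^2\rangle-4a[s\nu\, g\cdot\nabla\ln(r/R)], \tag{14}$$

where $Q$ is given by Eq.11 with $J=\nabla N$ and $Y=-2a\nu(e+\nabla\xi)/r$. Since $2\Omega\le\gamma\Delta$, Eq.7 and the hypothesis $|\nu|\le K\Omega$ give

$$\|Y\|\le\Delta(KX+V/\pi).$$

This is the only use of that hypothesis. Also, $|\nabla\ln(r/R)|\le|\nabla\xi|+|\xi|$ and $\|s\nu\|=\sqrt2\|\nu\|$, so the last term of Eq.14 is at most $0.972\,\Delta XV$.

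Let $M=1+K+\mu^{-1/2}$. If $M\Delta\le1$, take $a=1-M\Delta$. Apart from the negative square, the integrated right side of Eq.14 is at most $\Delta$ times

$$\begin{aligned}&(M+1)n^2X^2+2nX\Big(KX+\frac{X+V}{\pi}\Big)+\frac1M\Big((1.032+K)X+\frac V\pi\Big)^2\\&\qquad+0.068X^2+0.972XV-2\mu MV^2 .\end{aligned}$$

Using $K\le M-1$ and $\mu M^2\ge1$, we bound this by

$$5.02MX^2+2.42XV-1.89V^2/M\le5.9MX^2-0.2V^2/M .$$

If $M\Delta>1$, take $a=0$. Then $Y=0$ and $1\le w\le1+\Delta$, and Eqs.8, 9 and 11 give the bound $4X^2\le4M\Delta X^2$. In either case $6M\Delta\gamma^2\le1$ allows us to conclude as for (A). This proves (C).

It remains to prove (D). The flow is now stationary, and no time integration is involved. Let

$$\lambda=\max|\nabla_0u|,\qquad G=\|\nabla_0u\|,\qquad f=u_r\,d\omega_0/dr ,$$

and suppose $\lambda\le1/4$. Constants may now depend on $\mu$. No slip implies $|u|\le\epsilon\lambda$, $\|f\|\le C\epsilon\gamma G$ and $\|\nabla_0f\|\le C\gamma G$.

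During a time $s$ a particle moves in the $rz$-plane by at most $s\epsilon\lambda$. The gradient of this motion differs from the identity by at most $e^{\lambda s}-1$. If a star marks the value of a field at the past position, then

$$\begin{gathered}\|\nabla\phi\|\le C\|\nabla_0\phi\|,\qquad\|\phi-\phi_*\|\le C\epsilon\lambda\|\nabla_0\phi\|,\\ \|\nabla(\phi-\phi_*)\|\le C\lambda\big(\|\nabla_0\phi\|+\epsilon\|\nabla_0^2\phi\|\big).\end{gathered} \tag{15}$$

Because $2\lambda\le1/2$, these bounds also hold with any fixed power of $s$ inserted, and at intermediate points of the path.

The quantities $\xi$, $\rho$, $N$ and $\theta$ are the integrals along the path of $u_r$, $2ru_r$, $f$ and $\nu+N$. In particular, $\|\nabla N\|+\|s\rho g\|\le C\gamma G$. Eq.5 with $\phi=\nu$, and Eq.2 with $\psi=r^2|\nabla\theta|^2$, give

$$\mu\langle r^2|\nabla_0\nu|^2\rangle+\Big[\Big(\frac12-\frac{u_r}{r}\Big)r^2|\nabla\theta|^2\Big]=[r^2\nabla\theta\cdot\nabla N]-[s\rho\, g\cdot\nabla\nu].$$

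Hence $V+\|\nabla\theta\|\le C\gamma G$. By Eq.15, with errors measured in $\|\cdot\|$,

$$\begin{gathered}\xi=su_r+O(\epsilon\lambda G),\qquad\rho=2s(ru_r)_*+O(\epsilon\lambda G),\\ \theta=s\nu_*+\tfrac12s^2f_*+O(\epsilon\lambda\gamma G).\end{gathered} \tag{16}$$

We now evaluate the power $W$, writing $\simeq$ for equality up to $O(\epsilon\lambda\gamma^2G^2)$. It has three parts. The first is $-[ru_r|\nabla\theta|^2]\simeq0$. In the second we replace $ru_r$ by its past value, integrate by parts, and insert Eq.16:

$$-2[s\,ru_r\,g\cdot\nabla\theta]\simeq-2\langle rf\,\partial_r(2\nu+3f)\rangle .$$

In the third we use $\langle u_rr^{-5}\rangle=0$ and $R^{-6}-r^{-6}=6\xi r^{-7}+O(\xi^2)$, which give $-[s^2ru_rg^2]\simeq-36\|f\|^2$. Since $\langle rf\partial_rf\rangle=-\|f\|^2$, the sum is

$$W\simeq-30\|f\|^2-4\langle rf\,\partial_r\nu\rangle . \tag{17}$$

To bound the last term, let $\phi$ be the admissible function for which

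$$\langle r^2\nabla_0\phi\cdot\nabla_0\psi\rangle=-4\langle rf\,\partial_r\psi\rangle \tag{18}$$

for all admissible $\psi$. Then $\|r\nabla_0\phi\|\le4\|f\|$, and the elliptic estimate in a strip gives $\|\nabla_0^2\phi\|\le C\gamma G$.

Insert this $\phi$ in Eq.5. We replace $\nabla\phi$ by $\nabla\phi_*$ and $r^2\nabla\theta$ by $R^2\nabla\theta$, and then use Eq.16 for $\rho$ and, after integration by parts, for $\theta$. By Eq.15 and $|\rho|\le Cs\epsilon\lambda$, each step has an error $O(\epsilon\lambda\gamma^2G^2)$. With $\chi=(1+\mu)\nu+f$, the result is

$$\langle r^2\nabla_0\chi\cdot\nabla_0\phi\rangle\simeq-4\langle rf\,\partial_r\phi\rangle .$$

Applying Eq.18 to both sides, we get $-4\langle rf\partial_r\chi\rangle\simeq\|r\nabla_0\phi\|^2\le16\|f\|^2$. Thus, up to the same error, $-4\langle rf\partial_r\nu\rangle\le12\|f\|^2/(1+\mu)$. Eqs.4 and 17 now give

$$\mu G^2+18\|f\|^2\le C\epsilon\lambda\gamma^2G^2 . \tag{19}$$

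Either $G=0$, in which case $V=0$ and the flow is the Couette flow, or $\lambda\ge\mu/(C\epsilon\gamma^2)$. This proves (D).

Eq.19 shows that, to second order in the amplitude, the hoop stress takes energy out of every stationary vortex. A branch of diwhirls therefore cannot join the Couette flow continuously at any rotation velocity. This agrees with the abrupt decay seen in Ref.1 and with the turning points computed in Ref.5.

For a Maxwell liquid, (A) also limits the hysteresis. As $\epsilon\to0$, $n$ tends to 1 and the last bound in Eq.8 becomes negligible, so the coefficient in Eq.12 falls below 3.71. All axisymmetric disturbances then die out for $De<0.36\,\epsilon^{-1/2}$. The linear threshold computed in Ref.2 for $\mu=0$ is about $5.9\,\epsilon^{-1/2}$. Given that calculation, the exponent $1/2$ cannot be improved, and in a narrow gap no axisymmetric pattern survives a 17-fold reduction of the rotation velocity from this threshold.

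The constants are far from the observed ones. For the column of Ref.1, $\epsilon=0.21$ and $\mu=1.2$, so (C) with $K=1$ excludes vortices only for $De\le0.35$, whereas diwhirls decayed at $De\approx14.5$ in our definition. The gain over the range $De<1$ appears in narrow gaps, beginning at $\epsilon\approx0.1$ for (A). We have not proved that diwhirls exist, and we assume smoothness of the solutions. A solvent with any nonzero relaxation time is covered without further conditions by (B), at the cost of a factor $q^{-1/4}$ in $De$. Whether the condition on $\omega$ in (C) can be removed for a strictly Newtonian solvent remains open.

&nbsp;
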